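\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\artanh}{artanh}

\title{Exact energy flux and radiation of charges in expanding universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the electromagnetic energy that a point charge sends
through a sphere surrounding an observer in a conformally flat space-time.
First, we show that for arbitrary motion and finite radius the flux is exactly
the difference of two Larmor patterns. When the sphere grows to the boundary of
the region visible to the observer, one pattern survives and gives a Larmor
formula that needs no Killing vector. Then, we apply these results to FLRW
universes of any spatial curvature. We obtain in closed form the flux of a
comoving charge through Fermi and rigid spheres, correcting an earlier
perturbative result. We show that a comoving charge away from the observer
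radiates if and only if the universe has an event horizon; cosmic acceleration
at the time of emission is neither necessary nor sufficient. We also determine
which free charges do not radiate.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Whether a charge radiates depends on who measures the energy. The classic
example is a uniformly accelerated charge, which radiates for inertial observers
and not for co-accelerated ones \cite{Rohrlich,Boulware}. In flat space-time
this dependence has been made quantitative by Kretzschmar and Fugmann
\cite{KF} and by Hirayama \cite{Hirayama1,Hirayama2}. The energy that crosses a
Rindler horizon obeys Larmor's formula, provided that the acceleration of the
charge is replaced by a suitable acceleration relative to the frame. The
extension of this formula to other space-times was raised as an open question by
Rinehart \cite{Rinehart}.

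In cosmology, the conformal invariance of Maxwell's equations gives direct
access to the fields \cite{IS}. It has been used to discuss radiation in
conformally flat metrics \cite{Parrott} and to compute the emission of a moving
charge in the comoving frame of a spatially flat
Friedmann--Lema\^itre--Robertson--Walker (FLRW) universe \cite{NSY}. Most other
results concern de Sitter space-time. The fields of accelerated charges are
known there \cite{BK}, a geodesic charge loses no energy in its own static patch
\cite{ARS}, and multipole emission in that patch has been analyzed \cite{LS}.
The cosmological horizon also serves as the screen for gravitational radiation
(see Ref.~\cite{DS} and references therein). A generic FLRW universe, however,
has no time-like Killing vector to define the energy.

A quasi-local approach was taken by Combi and Romero \cite{CR}. They considered
a charge $Q$ comoving with the cosmic fluid at a small distance $X$ from an
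inertial observer, in a spatially flat universe with scale factor $a$ and Hubble
rate $H$. Working to first order in $X$ and to low order in the Fermi expansion,
they reported a radiation rate
\begin{equation}
R=\tfrac12\,Q^2AH,\qquad A=\frac{\ddot a}{a}\,X,
\label{eq:CR}
\end{equation}
through a rigid sphere, and concluded that cosmic acceleration makes the charge
radiate.

The goal of this work is to solve this problem exactly, for any motion of the
charge, any size of the sphere and any spatial curvature. In Sec.~2 we obtain
the flux through a finite sphere in a conformally flat space-time,
Eq.~\eqref{eq:two}, and a Larmor formula valid for a general observer,
Eq.~\eqref{eq:larmor}. In Sec.~3 we turn to FLRW universes. We find that
\eqref{eq:CR} has to be replaced by Eqs.~\eqref{eq:Pcom} and \eqref{eq:I}. The
conclusion that a comoving charge can radiate for a local observer survives, but
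the necessary and sufficient condition is the existence of an event horizon.

Notation: We use Gaussian units, $c=1$ and signature $(-+++)$. The field is a
test field on a fixed background. Dot products and squares of four-vectors refer
to the flat metric $\mathring g$ unless stated otherwise, and
$(k\wedge w)_{\mu\nu}:=k_\mu w_\nu-k_\nu w_\mu$. Arrows denote three-vectors.

\section{Energy flux in conformally flat space-times}

\subsection{Spheres around an observer}

Consider a metric $g=\Omega^2\mathring g$ and a chart in which $\mathring g$ is
the Minkowski metric. Let $p$ be an event in the chronological future of an
event $q$. The future light cone of $q$ meets the past light cone of $p$ in a
sphere $\mathcal S(q,p)$. At a point $x$ of this sphere, the normal plane is
spanned by the null vectors $p-x$ and $x-q$.

If $q(\lambda)$ and $p(\lambda)$ move along future-directed time-like curves,
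the spheres sweep a time-like tube. Let $\xi$ be the vector tangent to the tube,
orthogonal to the spheres, and normalized by $\xi(\lambda)=1$. Differentiating
$(x-q)^2=(p-x)^2=0$ along $\xi$, and using $2(x-q)\cdot(p-x)=(p-q)^2$, we find
$\xi=\xi_p+\xi_q$ with
\begin{equation}
\xi_p=\frac{2(x-q)\cdot q'}{(p-q)^2}\,(p-x),\qquad
\xi_q=\frac{2(p-x)\cdot p'}{(p-q)^2}\,(x-q),
\label{eq:xi}
\end{equation}
where a prime denotes $d/d\lambda$. The outward normal to the tube with the same
magnitude as $\xi$ is $\nu=\xi_q-\xi_p$. With the energy-momentum tensor
$4\pi T_{\mu\nu}=F_{\mu\rho}F_\nu{}^{\rho}
-\frac14 g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma}$, the outgoing power is
\begin{equation}
P:=-\oint T(\xi,\nu)\,dA=\oint\big[T(\xi_p,\xi_p)-T(\xi_q,\xi_q)\big]\,dA .
\label{eq:P}
\end{equation}
For unit $\xi$, this is the Poynting flux measured by detectors riding on the
sphere. Otherwise the local flux is weighted by $-g(\xi,\xi)$, which refers both
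energy and time to the clock $\lambda$. If $\xi$ is a Killing vector, $P$ is the
flux of Killing energy. Since $T_{\mu\nu}$ scales as $\Omega^{-2}$ and $dA$ as
$\Omega^2$, the integrand can be evaluated with $\mathring g$, keeping $\xi$
fixed.

An observer with world-line $\gamma$, parametrized by proper time, carries a
natural family of such tubes. The \emph{radar sphere}
$\mathcal S(\gamma(U),\gamma(V))$ consists of the events where a flash sent at
time $U$ must be reflected in order to return at time $V$ \cite{DG}. We keep the
round-trip time $V-U$ fixed and take $\lambda=U$. The sphere then has constant
radius as measured by the observer, and $P$ is referred to the observer's clock.

\subsection{Retarded field and relative acceleration}

Let the charge follow a smooth time-like world-line $z(\tau)$ with velocity $v$
and acceleration $b$, for the moment all defined with $\mathring g$. We write
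$h_\mu{}^\nu=\delta_\mu^\nu+v_\mu v^\nu$. We consider field points $x$, off the
world-line, whose past light cone meets it. At the retarded point,
\begin{equation}
x-z=D\,k,\qquad k=v+n,\qquad n\cdot v=0,\qquad n^2=1 .
\end{equation}
The retarded potential is $A_\mu=Qv_\mu/D$. From $\partial_\mu\tau=-k_\mu$ and
$\partial_\mu D=-v_\mu+(1+D\,k\cdot b)k_\mu$ we get the Li\'enard--Wiechert field
\begin{equation}
F=-\frac{Q}{D^2}\,k\wedge v-\frac{Q}{D}\,k\wedge W[b],\qquad
W[w]:=w+(k\cdot w)\,v .
\label{eq:LW}
\end{equation}
By conformal invariance, \eqref{eq:LW} solves Maxwell's equations for $g$ as
well. We add no source-free field to it.

This solution does not depend on the flat chart. Indeed, for any parameter $s$
along the world-line,
\begin{equation}
A_\mu=-Q\,\frac{\partial_\mu\partial_s\sigma}{\partial_s\sigma}\bigg|_{\sigma=0},
\qquad \sigma:=\tfrac12\big(x-z(s)\big)^2 .
\label{eq:Asigma}
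\end{equation}
A conformal change of chart multiplies $\sigma$ by a product $c_1(x)c_2(s)$.
Since $\partial_\mu\sigma/\partial_s\sigma=-\partial_\mu s_{\rm ret}$, this
changes $A_\mu$ only by the gradient
$-Q\,\partial_\mu\ln|c_1(x)/c_2(s_{\rm ret})|$.

Given an event $p$, we define the \emph{acceleration relative to $p$} as
\begin{equation}
\alpha_\mu:=b_\mu-\frac{2\,h_\mu{}^\nu y_\nu}{y^2},\qquad y:=z-p .
\label{eq:alphaflat}
\end{equation}
Under a rescaling of the metric by $\Omega^2$, the acceleration covector changes
by $h_\mu{}^\nu\partial_\nu\ln\Omega$. In terms of the physical acceleration,
the same covector is therefore
\begin{equation}
\alpha_\mu=b_\mu-h_\mu{}^\nu\,\nabla_\nu\ln|N|,\qquad
N(x):=\Omega(x)\,(x-p)^2 .
\label{eq:alpha}
\end{equation}
A change of chart multiplies $N$ by a constant, so $\alpha$ depends only on $g$,
$p$ and the world-line. The metric $g/N^2$ is the flat metric obtained by
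inversion about $p$, and $\alpha$ is the acceleration of the charge in that
metric. Conformal maps have long been used to relate accelerated and inertial
charges \cite{FRW}, and to exchange null infinity with a null surface at finite
distance \cite{HM}. Here we shall use two of them at once.

\subsection{Flux through a finite sphere}

Suppose that $x$ lies on the light cone of $p$, past or future, so that
$\ell:=x-p=Dk+y$ is null. This condition reads
\begin{equation}
2D\,k\cdot y=-y^2 .
\label{eq:cone}
\end{equation}
Since $W[v]=0$, Eqs.~\eqref{eq:alphaflat} and \eqref{eq:cone} give
$W[b]=W[\alpha]+2y/y^2-v/D$. The last term cancels the velocity field in
\eqref{eq:LW}. Using $k\wedge y=k\wedge\ell$, we are left with
\begin{equation}
F=-\frac{Q}{D}\,k\wedge W[\alpha]-\frac{2Q}{D\,y^2}\,k\wedge\ell .
\label{eq:split}
\end{equation}
This extends to an arbitrary light cone the splitting that Hirayama introduced
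for the Rindler horizon \cite{Hirayama1,Hirayama2}.

Let us contract \eqref{eq:split} with $\ell^\nu$. The second term gives a
multiple of $\ell_\mu$, and the first gives a covector orthogonal to $\ell$.
Thus only the first contributes to the square of $F_{\mu\nu}\ell^\nu$. We also
have $k^2=k\cdot W[\alpha]=0$ and $W[\alpha]^2=\alpha^2\sin^2\vartheta$, where
$\vartheta$ is the angle between $n$ and $\alpha$ in the rest frame of the
charge. Hence
\begin{equation}
T(\ell,\ell)=\frac{Q^2}{4\pi}\,\frac{(k\cdot\ell)^2}{D^2}\,
\alpha^2\sin^2\vartheta .
\label{eq:Tll}
\end{equation}
The case $y^2=0$ is covered by continuity, because
$(k\cdot\ell)\,\alpha=(k\cdot\ell)\,b+hy/D$ is regular.

Every point of $\mathcal S(q,p)$ lies on two light cones, so \eqref{eq:Tll}
applies to both terms of \eqref{eq:P}. Let $\alpha_p$ and $\alpha_q$ be the
accelerations relative to $p$ and $q$. Let $Z_p:=\xi_p(\tau)=-k\cdot\xi_p$ and
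$Z_q:=\xi_q(\tau)$ be the rates of change of the retarded proper time along the
two null directions. Then
\begin{equation}
\boxed{\;P=\frac{Q^2}{4\pi}\oint\Big[Z_p^2\,\alpha_p^2\sin^2\vartheta_p
-Z_q^2\,\alpha_q^2\sin^2\vartheta_q\Big]\frac{dA}{D^2}\;}
\label{eq:two}
\end{equation}
with the data of the charge taken at the retarded point of each surface element.
The products $Z^2\alpha^2$ and the angles are conformally invariant. So is
$dA/D^2$, if $D$ is read as the area distance from the emission event. From now
on we therefore take $\tau$, $v$, $b$ and $\alpha^2$ to be the physical
quantities.

Equation \eqref{eq:two} is our first result: \emph{the flux through a finite
sphere is exactly the difference of two Larmor patterns.} It holds for arbitrary
motion and contains the whole near field.

\subsection{Radiation seen by an observer}
\label{sec:rad}

In flat space-time one isolates radiation by enlarging the sphere at fixed
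retarded time. We do the same with radar spheres, letting $V\to\infty$ at fixed
$U$. We assume that there is a flat chart in which
\begin{equation}
\gamma(V)\to p_\infty,\qquad \frac{d\gamma^\mu}{dV}\to0
\qquad(V\to\infty),
\label{eq:end}
\end{equation}
with $p_\infty$ a finite point. We verify this for FLRW universes in
Sec.~\ref{sec:charts}. The past light cone $\mathcal N$ of $p_\infty$ bounds the
region visible to the observer. It is an event horizon if it lies in the
space-time, and it represents null infinity if it lies on the conformal
boundary. In both cases the field \eqref{eq:LW} is smooth on $\mathcal N$, in
the chart, away from the charge.

By \eqref{eq:xi} and \eqref{eq:end}, $\xi_q$ tends to zero, while $\xi_p$ tends
to the null generator of $\mathcal N$ normalized by $\xi_p(U)=1$. If the charge
does not touch the limiting sphere, the integrand of \eqref{eq:P} converges
uniformly. The \emph{radiated power} is then
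\begin{equation}
\mathcal P(U):=\lim_{V\to\infty}P
=\frac{Q^2}{4\pi}\oint Z^2\alpha^2\sin^2\vartheta\,\frac{dA}{D^2}\;\ge 0 .
\label{eq:Prad}
\end{equation}
From here on $\alpha$ and $N$ refer to $p_\infty$, and $Z=d\tau/dU$ is the
redshift factor along the generators of $\mathcal N$.

Let us express the radiated energy $\mathcal E=\int\mathcal P\,dU$ in terms of
the emission time. Consider an emission event $z(\tau)$ within radar range, that
is, one that receives a flash sent at some time $U_e$ and returns it at some
time $V_e$. Then $y$ is time-like and past-directed. By \eqref{eq:cone}, each
ray leaving $z(\tau)$ meets $\mathcal N$ exactly once, and $Z>0$ there. The
value of $U$ at the meeting point lies in $[U_e,V_e]$: the point is in the
causal future of $\gamma(U_e)$, and if $U>V_e$ it would be in the chronological
future of $z(\tau)$.

We can thus label the points of each generator by $\tau$, with $dU=d\tau/Z$. The
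area of a thin bundle of generators at a given point does not depend on how the
bundle is cut. A cut of constant $\tau$ lies on the future light cone of
$z(\tau)$, where $dA=D^2do$, with $do$ the solid angle in the rest frame of the
charge. Equation \eqref{eq:Prad} becomes
\begin{equation}
\boxed{\;\frac{d\mathcal E}{d\tau}=\frac23\,Q^2\alpha^2\,\bar Z,\qquad
\bar Z:=\frac{3}{8\pi}\oint Z\sin^2\vartheta\,do>0\;}
\label{eq:larmor}
\end{equation}
with the right-hand side understood as zero when $\alpha=0$. This is Larmor's
formula for an arbitrary observer satisfying \eqref{eq:end}. In particular,
\emph{a charge radiates if and only if $\alpha\neq0$.} The criterion depends on
the observer only through $p_\infty$. Any other positive normalization of the
generators would change $\bar Z$ but not the criterion.

If $\xi_p$ coincides on $\mathcal N$ with a Killing vector $\zeta$, then $Z$ can
be evaluated at the emission event, because the Killing energy of a ray is
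conserved. The term odd in $n$ averages to zero and $\bar Z=-g(v,\zeta)$. For a
uniformly accelerated observer in Minkowski space-time, $N\propto x^3-x^0$, and
we recover Eq.~(2.22) of Ref.~\cite{Hirayama2}.

\subsection{Self-force on a non-radiating charge}

In a conformally flat space-time the self-force has no tail term and is given by
\cite{DB,Hobbs}
\begin{equation}
f_\mu=\frac23\,Q^2\,h_\mu{}^\nu\Big(\dot b_\nu+\frac12R_{\nu\rho}v^\rho\Big),
\label{eq:self}
\end{equation}
where in this subsection a dot is the covariant derivative along the world-line.
Put $\phi=\ln|N|$. Since $e^{-2\phi}g$ is flat, the tensor
$\nabla_\mu\nabla_\nu\phi+\nabla_\mu\phi\nabla_\nu\phi+\frac12R_{\mu\nu}$ is
proportional to $g_{\mu\nu}$. Differentiating $\alpha=b-\nabla\phi-\dot\phi\,v$
and projecting, we obtain
\begin{equation}
h_\mu{}^\nu\dot\alpha_\nu
=h_\mu{}^\nu\Big(\dot b_\nu+\frac12R_{\nu\rho}v^\rho
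+\dot\phi\,\nabla_\nu\phi\Big)-\dot\phi\,b_\mu ,
\end{equation}
that is,
\begin{equation}
f_\mu=\frac23\,Q^2\big(h_\mu{}^\nu\dot\alpha_\nu+\dot\phi\,\alpha_\mu\big).
\label{eq:falpha}
\end{equation}

We call a charge \emph{free} if it follows a geodesic, or if it moves under its
self-force alone, $mb_\mu=f_\mu$. Suppose that a free charge does not radiate
during some interval. Then $\alpha=0$ there, and \eqref{eq:falpha} gives $f=0$.
With either meaning of the word, it follows that
\begin{equation}
b_\mu=0,\qquad h_\mu{}^\nu R_{\nu\rho}v^\rho=0
\label{eq:silent}
\end{equation}
throughout the interval.

\section{Local radiation in expanding universes}

\subsection{Relative acceleration in cosmology}
\label{sec:charts}

Let us write the FLRW metric as
\begin{equation}
ds^2=a^2\big[-d\eta^2+d\chi^2+S(\chi)^2(d\theta^2+\sin^2\theta\,d\varphi^2)\big],
\qquad dt=a\,d\eta ,
\end{equation}
where $S(\chi)=\sin\chi,\ \chi,\ \sinh\chi$ for $K=1,0,-1$, and $C:=dS/d\chi$.
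Dots now denote $d/dt$. We assume that the universe lasts forever with
$\dot a\ge0$; no field equations are used. The observer is comoving at $\chi=0$.
There is an event horizon precisely when $\eta_\infty:=\lim_{t\to\infty}\eta$ is
finite.

A flat chart, with time $\mathring t$ and radius $\mathring r$, is given by
\begin{equation}
\mathring t=\omega\,S(\eta-\eta_0),\qquad \mathring r=\omega\,S(\chi),\qquad
\omega=\frac{2}{C(\eta-\eta_0)+C(\chi)},\qquad \Omega=\frac a\omega ,
\label{eq:chart}
\end{equation}
where $\eta_0$ is arbitrary. It is global for $K\le0$. For $K=1$ it covers the
diamond $|\eta-\eta_0|+\chi<\pi$, and we assume that the events under
consideration lie in one such diamond. When we discuss radiation for $K=1$, we
assume that $\eta_\infty$ is finite and that the diamond also contains
$(\eta_\infty,0)$.

The comoving distance $d$ between two points obeys
$C(d)=C(\chi_1)C(\chi_2)+KS(\chi_1)S(\chi_2)\cos\theta$, with $\theta$ their
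angular separation. Substituting \eqref{eq:chart}, we find
\begin{equation}
\tfrac12(x_1-x_2)^2=\omega_1\omega_2\,\hat\sigma,\qquad
\hat\sigma=\frac{C(\eta_1-\eta_2)-C(d)}{K}.
\label{eq:sigma}
\end{equation}
Here and below, quotients by $K$ are read as limits in the flat case, so that
$2\hat\sigma=d^2-(\eta_1-\eta_2)^2$ for $K=0$.

We can now check \eqref{eq:end}. Along the observer's world-line
$d\mathring t/dt=\omega/a$. If there is a horizon, then $a\to\infty$ and
$p_\infty=(\eta_\infty,0)$. If there is none and $K=-1$, then $\mathring t\to2$
and $\omega\to0$. If there is none and $K=0$, we use instead the inverted chart
$\mathring t\pm\mathring r=-1/(\eta-\eta_0\pm\chi)$, with $\eta_0$ sufficiently
negative. There $\mathring t\to0$ and $d\mathring t/dt\to0$. Thus
\eqref{eq:end} holds in every case.

For an event $p$ on the observer's world-line, \eqref{eq:sigma} gives
$N\propto a\hat\sigma$. Letting $p\to p_\infty$ and dropping constant factors,
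\begin{equation}
N=\begin{cases}
a\,\big[C(\chi)-C(\eta_\infty-\eta)\big]/K & \text{with an event horizon},\\[2pt]
a & \text{without a horizon, } K=0,\\[2pt]
a\,e^{-\eta} & \text{without a horizon, } K=-1 .
\end{cases}
\label{eq:N}
\end{equation}
Equations \eqref{eq:alpha}, \eqref{eq:larmor} and \eqref{eq:N} determine the
radiation of a charge in arbitrary motion.

The redshift factor takes a simple form in a flat universe with a horizon. Let
$R_h(t)=a(t)\int_t^\infty d\tilde t/a(\tilde t)$ be the horizon radius. In
conformal coordinates the generator of $\mathcal N$ is
$\xi_p=(p_\infty-x)/R_h(U)$, and $k\cdot(x-p_\infty)=k\cdot y$. Hence
$Z=(k^0R_h+\vec k\cdot\vec X)/R_h(U)$. The numerator is positive and is
evaluated at emission, with $\vec X$ the physical position of the charge and
$(k^0,\vec k)$ the components of $v+n$ in the comoving orthonormal frame. The
average of $v+n$ with weight $\sin^2\vartheta$ is $v$. For a charge with
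peculiar velocity $\vec\beta$ we obtain
\begin{equation}
\frac{d\mathcal E}{d\tau}=\frac23\,Q^2\alpha^2\,
\frac{R_h+\vec\beta\cdot\vec X}{\sqrt{1-\beta^2}}\,
\Big\langle\frac1{R_h}\Big\rangle .
\label{eq:flatlarmor}
\end{equation}
The bracket is the mean of $1/R_h(U)$ over the directions of emission, with
weight $(k^0R_h+\vec k\cdot\vec X)\sin^2\vartheta$. It lies between the extreme
values of $1/R_h$ on $[U_e,V_e]$.

\subsection{Comoving charge inside a finite sphere}

Let the charge be comoving at $\chi=\chi_0$. Inserting \eqref{eq:sigma} in
\eqref{eq:Asigma} gives $A_\mu=-Q\,[C(d)/S(d)]\,\partial_\mu\eta$ up to gauge,
where $d$ is the distance to the charge. In the comoving frame there is thus no
magnetic field, and the electric field points along the geodesic from the charge
with strength $Q/[aS(d)]^2$. This is the known Coulomb solution \cite{IS}, which
for $K=1$ has an opposite image charge at the antipode.

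Consider a sphere $\big(\eta(\lambda),\chi(\lambda)\big)$ centered on the
observer, with $\chi>\chi_0$, and with $\chi+\chi_0<\pi$ if $K=1$. The null parts
of its tangent are
$\xi_{p,q}=\frac12(\eta'\mp\chi')(\partial_\eta\mp\partial_\chi)$. For a purely
electric field,
$T(\partial_\eta\mp\partial_\chi,\partial_\eta\mp\partial_\chi)=a^2E_\parallel^2/4\pi$,
where $E_\parallel$ is the component tangent to the sphere. Equation
\eqref{eq:P} then gives
\begin{equation}
P=-a^2\eta'\chi'\;\mathcal I,\qquad
\mathcal I:=\frac1{4\pi}\oint E_\parallel^2\,dA .
\label{eq:PI}
\end{equation}
Note that $\mathcal I>0$ whenever $\chi_0\neq0$.

Let us evaluate this integral. We abbreviate $S=S(\chi)$, $S_0=S(\chi_0)$, and
likewise for $C$. The area radii of the sphere and of the position of the charge
are $r=aS$ and $X=aS_0$, and we put $\epsilon=X/r<1$. By the law of sines,
$E_\parallel=QS_0\sin\theta/[a^2S(d)^3]$, so
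\begin{equation}
a^2\mathcal I=\frac{Q^2}{2}\,S^2S_0^2\int_0^\pi\frac{\sin^3\theta\,d\theta}{S(d)^6}.
\end{equation}
We change variable to $s=[S(d/2)/C(d/2)]^2$, for which $C(d)=(1-Ks)/(1+Ks)$ and
$S(d)^2=4s/(1+Ks)^2$. The end points $d=\chi\pm\chi_0$ correspond to
$s_\pm=s_*e^{\pm L}$, with
\begin{equation}
L=2\artanh\epsilon,\qquad Ks_*=\frac{C_0-C}{C_0+C},\qquad
(1+Ks_+)(1+Ks_-)=\frac{4}{(C+C_0)^2}.
\end{equation}
The law of cosines gives
\begin{equation}
SS_0\sin\theta\,d\theta=\frac{2\,ds}{(1+Ks)^2},\qquad
S^2S_0^2\sin^2\theta=(C+C_0)^2\,\frac{(s_+-s)(s-s_-)}{(1+Ks)^2}.
\end{equation}
Setting $s=s_*e^{w}$, we obtain
\begin{align}
a^2\mathcal I&=\frac{Q^2(C+C_0)^2}{32\,SS_0}\int_{-L}^{L}(\cosh L-\cosh w)
\big(e^{-w}+2Ks_*+K^2s_*^2e^{w}\big)\,dw\nonumber\\
&=\frac{Q^2}{16\,SS_0}\Big[(C_0^2+C^2)(\sinh L\cosh L-L)
+2(C_0^2-C^2)(L\cosh L-\sinh L)\Big].
\end{align}
Finally, $C^2=1-KS^2$, $C_0^2=1-K\epsilon^2S^2$,
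$\sinh L=2\epsilon/(1-\epsilon^2)$ and $\cosh L=(1+\epsilon^2)/(1-\epsilon^2)$.
Therefore
\begin{equation}
\boxed{\;\mathcal I=\frac{Q^2}{r^2}\Big[f_0(\epsilon)-\frac{Kr^2}{a^2}\,f_1(\epsilon)\Big]\;}
\label{eq:I}
\end{equation}
where
\begin{align}
f_0(\epsilon)&=\frac14\Big[\frac{1+\epsilon^2}{(1-\epsilon^2)^2}
-\frac{\artanh\epsilon}{\epsilon}\Big]
=\frac23\epsilon^2+\frac65\epsilon^4+\dots,\\
f_1(\epsilon)&=\frac18\Big[\frac{(1+\epsilon^2)^2}{(1-\epsilon^2)^2}+2
-3(1+\epsilon^2)\frac{\artanh\epsilon}{\epsilon}\Big]
=\frac45\epsilon^4+\dots
\end{align}

There are three natural ways of keeping the size of the sphere fixed.

A \emph{Fermi sphere} lies at a fixed distance along the space-like geodesics
orthogonal to the observer at time $t_L$ (see Ref.~\cite{KR} for the exact
chart). With $l$ the arc length, $a^2d\chi/dl=a(t_L)$ is conserved along these
geodesics. Their unit tangent is thus $(-\sinh\psi,\cosh\psi)$ in the comoving
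frame, with $\cosh\psi=a(t_L)/a(t)$ and $d\psi/dl=H\cosh\psi$. By Gauss's lemma
the tube is orthogonal to them, so its unit tangent is $(\cosh\psi,-\sinh\psi)$.
We take $\lambda$ to be proper time on the sphere.

A \emph{rigid sphere} has a fixed intrinsic geometry \cite{EMM}, that is,
constant $r$. We take $\lambda=t$, so that $a\chi'=-Hr/C$. The tube is time-like
for $Hr<C$.

For a \emph{radar sphere}, $\eta'-\chi'=1/a(U)$ and $\eta'+\chi'=1/a(V)$.

Substituting in \eqref{eq:PI}, we find
\begin{equation}
P_{\rm Fermi}=\sinh\psi\cosh\psi\;\mathcal I,\qquad
P_{\rm rigid}=\frac{Hr}{C}\,\mathcal I,\qquad
P_{\rm radar}=\frac{a^2}{4}\Big[\frac1{a(U)^2}-\frac1{a(V)^2}\Big]\mathcal I .
\label{eq:Pcom}
\end{equation}
These expressions are exact. If $r$ is small on cosmological scales and
$X\ll r$, all three reduce to
\begin{equation}
P\simeq\frac23\,\frac{Q^2HX^2}{r^3}.
\label{eq:small}
\end{equation}

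This disagrees with \eqref{eq:CR}. The exact flux has no term linear in $X$, and
for $X\neq0$ it is positive whenever $H>0$, whatever the sign of $\ddot a$. A
linear term is in fact excluded by symmetry, since the flux through a closed
sphere is a smooth and rotation-invariant function of $\vec X$. The first-order
Poynting vector found in Ref.~\cite{CR} is tangent to the sphere and carries no
energy through it.

The origin of the flux is transparent for $K=0$. The Coulomb energy stored
outside the sphere at a given cosmic time follows from the Legendre expansion of
the potential:
\begin{equation}
\mathcal U=\frac{Q^2}{2r}\sum_{j=0}^\infty\frac{j+1}{2j+1}\,\epsilon^{2j}
=\frac{Q^2}{4r}\Big[\frac1{1-\epsilon^2}+\frac{\artanh\epsilon}{\epsilon}\Big].
\end{equation}
At constant $r$ we have $\dot\epsilon=H\epsilon$, and differentiation gives
\begin{equation}
\frac{d\mathcal U}{dt}=\frac{Q^2H}{r}\,f_0(\epsilon)=P_{\rm rigid}.
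\label{eq:balance}
\end{equation}
For any expansion history, the flux through the rigid sphere is exactly the
Coulomb energy that the drifting charge transfers to the exterior. A non-zero
flux at finite radius is therefore not by itself a sign of radiation.

\subsection{Comoving charge and the event horizon}

Let us now take the limit $V\to\infty$. For a comoving charge $b=0$, so $\alpha$
is minus the spatial gradient of $\ln|N|$. Without a horizon, $N$ in
\eqref{eq:N} depends only on time and $\alpha=0$. With a horizon, $\alpha$ points
away from the observer and has magnitude
\begin{equation}
|\alpha|=\frac{K\,S_0}{a\,[C_0-C(\eta_\infty-\eta)]},\qquad\text{or}\qquad
|\alpha|=\frac{2X}{R_h^2-X^2}\quad\text{for }K=0 .
\label{eq:alphacom}
\end{equation}
Together with \eqref{eq:larmor}, this proves our main cosmological result:
\emph{a comoving charge within radar range, not on the observer's world-line,
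radiates if and only if the universe has an event horizon.}

The power can be obtained in closed form from \eqref{eq:Pcom}. Without a
horizon, $\chi\to\infty$ and $a^2\mathcal I\to0$, which confirms that
$\mathcal P=0$. With a horizon, $a(V)\to\infty$ and the sphere tends to
$\chi_h=[\eta_\infty-\eta(U)]/2$. Putting $R_*=2aS(\chi_h)$, we obtain
\begin{equation}
\boxed{\;\mathcal P(U)=\frac{Q^2}{R_*^2}\Big[f_0\Big(\frac{2X}{R_*}\Big)
-\frac{KR_*^2}{4a^2}\,f_1\Big(\frac{2X}{R_*}\Big)\Big]\;}
\label{eq:Phor}
\end{equation}
where $a$ and $X$ are evaluated at time $U$. The formula holds while the charge
is inside the limiting sphere, and it diverges when the point charge itself
reaches the horizon. For $K=0$ we have $R_*=R_h$, and for $X\ll R_h$,
\begin{equation}
\mathcal P\simeq\frac83\,\frac{Q^2X^2}{R_h^4}
=\frac23\,Q^2\Big(\frac{2X}{R_h^2}\Big)^2,
\end{equation}
in agreement with \eqref{eq:flatlarmor} and \eqref{eq:alphacom}.

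The acceleration that enters Larmor's formula is thus $2X/R_h^2$, and not the
Fermi-frame acceleration $\ddot aX/a$. The two need not vanish together. A flat
universe with $a\propto t\ln t$ accelerates forever, but $\int dt/a$ diverges
and comoving charges do not radiate. A flat universe with dust and a positive
cosmological constant has a finite $R_h$ at all times, and comoving charges
radiate even during the decelerating era. This dependence on the future
expansion does not conflict with causality. The field is retarded, and the
future only decides which part of its energy leaves the observer's view for
good.

\subsection{Free charges and de Sitter space-time}

We can now find all the free charges that do not radiate. With $u$ the velocity
of the cosmic fluid, the Ricci tensor is
\begin{equation}
R_{\mu\nu}=-2\Big(\dot H-\frac K{a^2}\Big)u_\mu u_\nu
+\text{a multiple of }g_{\mu\nu}.
\end{equation}
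Consider an interval of the world-line, within radar range, on which
$\dot H-K/a^2$ does not vanish identically. In general relativity this means
that the sum of density and pressure is not identically zero. If a free charge
does not radiate on this interval, the second condition in \eqref{eq:silent}
forces $v=u$ at some instant. The first condition then makes the charge comoving
on the whole interval. Conversely, a comoving charge has $b=f=0$ and is free in
both senses. Combining this with the previous subsection, we conclude:
\emph{without an event horizon, the non-radiating free charges are exactly the
comoving ones; with an event horizon, the only one is the charge that rides on
the observer's world-line.} The statement holds with or without radiation
reaction.

The condition on $\dot H-K/a^2$ cannot be dropped. In de Sitter space-time, the
isometries that fix $p_\infty$ preserve $N$ up to a constant. They map the
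observer's world-line to other geodesics with $\alpha=0$.

De Sitter space-time also allows a direct comparison with the Rindler formula.
In the flat slicing $R_h=1/H$, and the tangent to the radar spheres is the
Killing vector $\xi=\partial_t-H\chi\,\partial_\chi$, with norm
$|\xi|=\sqrt{1-H^2r^2}$. In terms of the static time $t_s=t-H^{-1}\ln|\xi|$,
Eq.~\eqref{eq:N} reads $N\propto|\xi|\,e^{-Ht_s}$. The static observers have
velocity $u^s_\mu=-|\xi|\nabla_\mu t_s$ and acceleration
$b^s_\mu=\nabla_\mu\ln|\xi|$, whose magnitude $b_s$ satisfies
$b_s^2+H^2=H^2/|\xi|^2$. For arbitrary motion of the charge, we find
\begin{equation}
\frac{d\mathcal E}{d\tau}=-\frac23\,Q^2\alpha^2\,g(v,\xi),\qquad
\alpha_\mu=h_\mu{}^\nu\Big(b_\nu-b^s_\nu-\sqrt{b_s^2+H^2}\;u^s_\nu\Big).
\label{eq:dS}
\end{equation}
This is Hirayama's expression with the magnitude $b_s$ replaced by
$\sqrt{b_s^2+H^2}$. The literal transcription contemplated in
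Ref.~\cite{Rinehart} would fail: it predicts no emission from a geodesic charge
at the moment it passes the observer, whereas \eqref{eq:dS} gives
$|\alpha|=H\beta/\sqrt{1-\beta^2}$.

For a comoving charge, whose acceleration in the local frame is $A=H^2X$,
Eqs.~\eqref{eq:flatlarmor} and \eqref{eq:alphacom} give
\begin{equation}
\frac{d\mathcal E}{d\tau}=\frac83\,\frac{Q^2A^2}{(1-H^2X^2)^2}.
\end{equation}
The rate vanishes at $X=0$, as found in Ref.~\cite{ARS}. At small $X$ it is four
times what one would get by inserting $A$ in the flat Larmor formula. The
self-force is zero all along, just as for the uniformly accelerated charge in
flat space-time.

\section{Conclusions}

We have obtained the exact energy flux of a point charge through spheres carried
by an observer in a conformally flat space-time. At finite radius it is the
difference of two Larmor patterns, built from the accelerations of the charge
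relative to the two events that define the sphere. In the limit of large radar
radius it gives a Larmor formula that contains the inertial and Rindler cases
and requires no Killing vector.

In FLRW universes we evaluated the flux of a comoving charge to all orders in
distance, expansion and spatial curvature. At leading order it is quadratic in
the displacement and proportional to $H$, and in a flat universe the flux
through a rigid sphere is purely a transfer of Coulomb energy. A part of the
flux survives at infinite radar radius if and only if there is an event horizon.
In that case every free charge radiates except the one carried by the observer,
provided that $\dot H\neq K/a^2$. Our derivation relies on sharp propagation
along light cones and neglects the gravitational field of the charge. In
space-times with Weyl curvature the field generally has a tail, and we make no
claim about that case.

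\end{document}
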